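\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title{\bf Short linear cycles of consecutive lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jiang, Ma and Yepremyan proved that a linear $r$-uniform hypergraph of average degree $\Omega_r(k)$ has linear cycles of $k$ consecutive lengths. They asked whether their bound on the shortest length can be reduced by a factor of three. We answer this in a strong form. For $r\ge3$ there is a constant $c_1=O(r^8)$ such that every $n$-vertex linear $r$-graph of average degree $d\ge2c_1k$ has linear cycles of $k$ consecutive lengths, the shortest at most $2\lceil\log n/\log(d/(c_1k))\rceil$.

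We also show that, for every $\ell\ge4$ and all large $n$, the linear Tur\'an number of the linear cycle of length $\ell$ is at most $c_2n^{1+1/\lfloor\ell/2\rfloor}$, where $c_2$ depends on $r$ but not on $\ell$.
\end{abstract}

\section{Introduction}

An $r$-uniform hypergraph, or $r$-graph, is \emph{linear} if no pair of vertices lies in two edges. The \emph{linear cycle} $C^r_\ell$ is obtained from a graph cycle of length $\ell$ by adding $r-2$ new vertices to each edge. Linear paths are defined in the same way. We write $\ex_L(n,C^r_\ell)$ for the largest number of edges in an $n$-vertex linear $r$-graph with no copy of $C^r_\ell$. This paper concerns the lengths of linear cycles that are forced by a given average degree.

\subsection{History}

Verstra\"ete \cite{V} showed that graphs of average degree at least $8k$ have cycles of $k$ consecutive even lengths, and he controlled the shortest length. This sharpened the Bondy--Simonovits bound $\ex(n,C_{2h})=O(hn^{1+1/h})$ \cite{BS}. For large $n$, Bukh and Jiang \cite{BJ} lowered the coefficient to $O(\sqrt h\log h)$, and He \cite{He} lowered it to $O(\sqrt{h\log h})$. As explained in \cite{He}, duplicating vertices in a graph of large girth shows that $\sqrt h$ is a barrier for such arguments.

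Jiang and Ma \cite{JM} extended Verstra\"ete's theorem to Berge cycles. For linear cycles, Collier-Cartaino, Graber and Jiang \cite{CGJ} proved $\ex_L(n,C^r_\ell)=O(n^{1+1/\lfloor\ell/2\rfloor})$, with a coefficient that is at least exponential in $\ell$. The exponent is known to be correct in several cases, including $r=3$ and $\ell\in\{5,7,9,13\}$ \cite{EGM}. The closest work to ours is the following.

\begin{theorem}[Jiang, Ma and Yepremyan \cite{JMY}]\label{thm:JMY}
For $r\ge3$ there are constants $a,b$ such that every $n$-vertex linear $r$-graph of average degree $d\ge ak$ has linear cycles of $k$ consecutive lengths, the shortest at most $6\lceil\frac{\log n}{\log(d/k)-b}\rceil+6$.
\end{theorem}

For consecutive \emph{even} lengths they obtained the bound $2\lceil\frac{\log n}{\log(d/k)-b}\rceil$, with $b$ depending on $r$ and $k$. They asked whether it holds for consecutive lengths too \cite[Question 5.1]{JMY}. They also deduced $\ex_L(n,C^r_{2h})=O_r(h^2n^{1+1/h})$; a coefficient linear in $h$ is attributed to their work in \cite{TYY}. We know of no earlier polynomial coefficient for odd linear cycles.

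\subsection{Our results}

Our first theorem answers their question, with a constant that does not depend on $k$.

\begin{theorem}\label{thm:main}
Let $r\ge3$, $k\ge1$ and $c_1=10^{10}r^8$. Every $n$-vertex linear $r$-graph of average degree $d\ge2c_1k$ has linear cycles of $k$ consecutive lengths, the shortest of which is at most
\[2\left\lceil\frac{\log n}{\log(d/k)-\log c_1}\right\rceil.\]
\end{theorem}

\begin{corollary}\label{cor:turan}
For all $r\ge3$, $\ell\ge4$ and $n$, we have $\ex_L(n,C^r_\ell)\le c_1\ell\,n^{1+1/\lfloor\ell/2\rfloor}$.
\end{corollary}

Our second theorem removes the dependence on $\ell$ from the coefficient, for both parities. No such bound is known for even cycles in graphs.

\begin{theorem}\label{thm:const}
For every $r\ge3$ there is a constant $c_2=c_2(r)$ such that, for all $\ell\ge4$ and $n\ge n_0(r,\ell)$,
\[\ex_L(n,C^r_\ell)\le c_2\,n^{1+1/\lfloor\ell/2\rfloor}.\]
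\end{theorem}

Both proofs grow a family of paths from a root, following the breadth-first method of \cite{BS,V}. Our families are a variant of the quasi-trees of \cite{CGJ}, and extension by a maximal matching comes from \cite{CGJ,JMY}. For Theorem~\ref{thm:main}, the new point is that a small matching produces many edges, any two disjoint ones being joined by paths of $k$ consecutive lengths. This prevents their descendants from meeting. For Theorem~\ref{thm:const}, we show that growth can be slowed by more than a constant factor only by certain local configurations. These cannot obstruct every direction without creating $C^r_\ell$.

Section~\ref{sec:not} fixes notation. Sections~\ref{sec:main} and~\ref{sec:const} prove the two theorems, and Section~\ref{sec:end} states what remains open.

\section{Notation}\label{sec:not}

Throughout, $G$ is a linear $r$-graph with $r\ge3$, and its paths and cycles are linear. The length of a path $P$ is $|P|$. In a path \emph{from $u$ to $v$}, the vertex $u$ lies only in the first edge and $v$ only in the last. Two facts are used without comment.
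\begin{itemize}
\item If $v\notin W$, then at most $|W|$ edges through $v$ meet $W$.
\item Repeatedly deleting vertices of degree less than $D$ from a hypergraph on $N$ vertices removes fewer than $DN$ edges.
\end{itemize}

An \emph{$i$-system} with root $x$ is a set $L$ of \emph{leaves} together with a path $P_v=(e_1(v),\dots,e_i(v))$ from $x$ to each $v\in L$. Let $x=v_0,v_1,\dots,v_i=v$ be the successive connecting vertices of $P_v$. The edge $e_j(v)$ has \emph{level} $j$, \emph{parent} $v_{j-1}$ and \emph{child} $v_j$. For all leaves $u,v$ we require:
\begin{itemize}
\item[(S1)] if $j\ne p$, then $e_j(u)\setminus\{u_{j-1}\}$ and $e_p(v)\setminus\{v_{p-1}\}$ are disjoint;
\item[(S2)] if $u_j\in e_j(v)$, then $e_p(u)=e_p(v)$ and $u_p=v_p$ for all $p\le j$.
\end{itemize}
The \emph{trunk} is the set of non-leaf vertices on these paths. An edge of $G$ is \emph{outgoing} if it contains exactly one leaf and misses the trunk. Suppose that each member of a family of outgoing edges has a chosen non-leaf vertex lying in no other member. Then the family extends the system to an $(i+1)$-system, with the chosen vertices as leaves.

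Let $u\ne v$ be leaves, and let $j$ be largest with $e_j(u)\cap e_j(v)\ne\emptyset$. By (S2), these edges are distinct and their common vertex is the child of neither. Also, $e_{p+1}(u)$ meets $e_p(v)$ only if $e_p(u)=e_p(v)$. Hence the edges of $P_u$ and $P_v$ of level at least $j$ form a path $P_{uv}$ from $u$ to $v$, of length
\[\dist(u,v):=2(i-j+1)\le2i.\]
Its \emph{midpoint} is the common vertex of $e_j(u)$ and $e_j(v)$; by (S1) and (S2), the midpoint determines $j$. Any path $R$ from $u$ to $v$ that misses the trunk forms, with $P_{uv}$, a cycle of length $|R|+\dist(u,v)$.

A \emph{tail} of a vertex $y$ is a path from $y$ to a leaf that misses the trunk.

\section{Linear cycles of consecutive lengths}\label{sec:main}

Fix $k\ge1$ and put $K=10rk$. A \emph{run} is a collection of cycles of $k$ consecutive lengths, and its \emph{start} is the smallest of these lengths.

\subsection{A crude bound for arbitrary systems}

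The first lemma loses an exponential factor, so we will apply it at only a bounded number of levels. A \emph{joint} of a system is a leaf, or a vertex lying in two of its edges.

\begin{lemma}\label{lem:crude}
Consider an $i$-system with leaf set $L$ in which each edge has at most $\sigma$ joints. Let $\cE$ be a family of outgoing edges. Choose a non-leaf $y(e)$ in each $e\in\cE$, and let $Y$ be the set of chosen vertices. Suppose that each $y\in Y$ has a tail of length $q$, where $q\in\{1,2\}$, $\ell-q$ is odd and $\ell\ge2i+q+1$. If $|\cE|\ge(2^{\sigma+2}r)^\ell(|L|+|Y|)$, then $G$ contains $C^r_\ell$.
\end{lemma}
\begin{proof}
Fix a tail of each $y$, ending at a leaf $u_y$. Discard the at most $2r|Y|$ edges $e$ that meet the tail of $y(e)$ outside $y(e)$. For a remaining edge $e$ with leaf $v$ and $y=y(e)$, let $z(e)$ be the midpoint of $P_{u_yv}$. Colour the joints red or blue at random. Keep $e$ if, apart from $z(e)$, the joints in the half of $P_{u_yv}$ at $u_y$ are red and those in the half at $v$ are blue. This has probability at least $2^{-\sigma\ell}$, so for some colouring we keep at least $r^2\ell^2(|L|+|Y|)$ edges.

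For each $z$, let $\Gamma_z$ be the bipartite graph formed by the pairs $vy(e)$ of the kept edges with $z(e)=z$. Since $z$ lies on both $P_v$ and $P_{u_y}$, each vertex lies in at most $r\ell$ of these graphs. So some $\Gamma_z$ has a subgraph of minimum degree at least $r\ell$. Take $y\in Y$ in this subgraph. For any leaf $v\neq u_y$ in the subgraph, the red half from $u_y$ to $z$ and the blue half from $v$ to $z$ meet only in $z$. Thus $\dist(u_y,v)$ has a value $D\le2i$ that depends only on $z$. Starting at $y$, greedily follow the subgraph to build a path in $G$ of odd length $\ell-q-D$ that meets the tail of $y$ only in $y$. It ends at a leaf, and we obtain $C^r_\ell$.
\end{proof}

\subsection{Marked systems and bridges}

A system is \emph{marked} if each edge has a marked vertex, other than its parent and child, and distinct edges of one level meet only in a common parent or a common marked vertex. Each edge then has at most three joints. Every level is declared \emph{plain} or \emph{crossed}. Level $1$ is crossed, and in a plain level distinct edges have distinct marked vertices.

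The \emph{origin} of a leaf $v$ is the edge of $P_v$ in the last crossed level. A \emph{class} is the set of leaves with a given origin. A family of outgoing edges is \emph{coherent} if the leaves of any two intersecting members have intersecting (possibly equal) origins. A set $\beta$ of leaves is a \emph{cluster} if, for each leaf $u\notin\beta$, the value $\dist(u,v)$ is the same for all $v\in\beta$.

Suppose that each edge $e$ in a family $F$ of outgoing edges has exactly one vertex $y(e)$ in a set $Y$ of non-leaves. Writing $a(e)$ for its leaf, we also view $F$ as the bipartite graph with edges $a(e)y(e)$.

\begin{lemma}\label{lem:structure}
Let $\cE$ be a coherent family of outgoing edges of a marked $i$-system with leaf set $L$. Let $Y_0$ be a set of non-leaves meeting every edge of $\cE$, and suppose $|\cE|\ge3000rK(|L|+|Y_0|)$. Then there are $Y\subseteq Y_0$ and $F^*\subseteq F\subseteq\cE$ with $|F^*|\ge|\cE|/(150r)$ such that each edge of $F$ has exactly one vertex in $Y$, the graph $F$ has minimum degree at least $K$, and one of the following holds.
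\begin{itemize}
\item[(I)] Each $e\in F^*$ has a cluster $\beta(e)$ and lies in a subgraph $F_e\subseteq F$ of minimum degree at least $K$ whose leaves all belong to $\beta(e)$. The vertex $y(e)$ has at least $K$ neighbours in $F$ outside $\beta(e)$. Any two of these clusters are nested or disjoint.
\item[(II)] $F^*=F$, and each vertex of $F$ in $Y$ has at least $K$ neighbours outside the union of any two classes. In each component of $F$, the origins of the leaves have a common vertex.
\end{itemize}
\end{lemma}
\begin{proof}
Put $N=|L|+|Y_0|$. Choosing each vertex of $Y_0$ with probability $1/r$ gives a set $Y$ such that $E\ge|\cE|/(3r)\ge1000KN$ edges have exactly one vertex in $Y$. We use only these edges.

By coherence, the origins of the neighbours of any $y\in Y$ pairwise intersect. Regard origins as edges of a bipartite graph between parents and marked vertices. Pairwise intersecting edges there form a star, so these origins have a common parent or a common marked vertex. Keep only the vertices $y$ of one of these two kinds, retaining at least $E/2$ edges. The origins in each component now have a common vertex.

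Repeatedly delete any leaf of degree less than $K$, and any $y$ with fewer than $K$ neighbours outside some two classes. If at least $E/4$ edges remain, we have (II). Otherwise, for each deleted $y$, take the edges that joined it, when it was deleted, to the more popular of its two classes. This gives at least $(E/4-KN)/2\ge E/9$ edges, and each $y$ now has all its neighbours in one class. Pass to a subgraph $F$ with minimum degree at least $3K$ and at least $E/10$ edges.

Let $j$ be the last crossed level. Within a class, the sets of leaves $v$ with a given $v_p$, for $j\le p\le i$, form a hierarchy. Insert intermediate unions so that every set in it, other than a singleton, splits into exactly two. Since the levels after $j$ are plain, all sets in this hierarchy are clusters. For each $y$, descend from its class, always into the part containing more of its neighbours. We reach a cluster $\beta(y)$ containing between one third and two thirds of them.

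Let $F'$ consist of the edges $e\in F$ with $a(e)\in\beta(y(e))$, so $|F'|\ge E/30$, and put $\beta(e)=\beta(y(e))$. Let $F^*$ consist of those $e\in F'$ for which a subgraph $F_e$ as in (I) exists. Suppose that $F'\setminus F^*$ has a connected subgraph $J$ of minimum degree at least $K$. Choose $y$ in $J$ with $\beta(y)$ maximal. If $y'$ has a neighbour in $J$ that belongs to $\beta(y)$, then $\beta(y')\subseteq\beta(y)$. By connectivity, all leaves of $J$ lie in $\beta(y)$. So the edges of $J$ at $y$ belong to $F^*$, a contradiction. Hence $|F^*|\ge E/30-KN\ge E/50$, and (I) holds.
\end{proof}

Given such $F$ and $F^*$, we \emph{reserve} some edges of $F$ for each $e\in F$. In case (II), reserve all edges at $a(e)$ and at $y(e)$. In case (I), reserve $K$ edges at $a(e)$ and $K$ edges at $y(e)$. If moreover $e\in F^*$, take these from $F_e$, and also reserve $K$ edges joining $y(e)$ to leaves outside $\beta(e)$. In case (I), let $Z(e)$ be the set of vertices outside $e$ in the edges reserved for $e$. Thus $|Z(e)|\le3rK$.

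A \emph{bridge} is a path $R$ that misses the trunk, has distinct end edges $e,f\in F$, and in which $a(e),y(e),a(f),y(f)$ have degree one. It is \emph{tame} if there is a set $W$, with $e\cup f\subseteq W\subseteq V(R)$ and $|W|\le r(2k+4)$, such that $V(R)\setminus W$ is disjoint from
\begin{itemize}
\item every $g\in F$ with $g\cap W=\emptyset$, and
\item every $g$ reserved for $e$ or $f$ with $|g\cap W|=1$.
\end{itemize}

\begin{lemma}\label{lem:bridge}
In the setting of Lemma~\ref{lem:structure}, let $R$ be a tame bridge with end edges $e\in F^*$ and $f\in F$. Then $G$ has a run with start at most $|R|+2i+k$. If $f\in F^*$, it has a run with start at most $|R|+2i+1$.
\end{lemma}
\begin{proof}
An \emph{$m$-arm} of an end edge $g$ is a path in $G$ of length $m\ge0$ that follows the graph $F$ and meets $R$ only in its first vertex. That vertex is $a(g)$ if $m$ is even and $y(g)$ if $m$ is odd, so every arm ends at a leaf. Disjoint arms of $e$ and $f$, with lengths $m,m'$ and ends $u,v$, give a cycle of length $|R|+m+m'+\dist(u,v)$.

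Arms of length at most $k$ can be built greedily, beginning with a reserved edge, while avoiding one previously chosen arm of the other end edge or one given vertex outside $R$. Indeed, tameness means that within $R$ we need only avoid $W$. So at each step fewer than $K$ vertices are forbidden, and there are at least $K$ edges to choose from.

\emph{Case (I).} If $f\in F^*$, we may assume by symmetry that $\beta(f)$ is contained in $\beta(e)$ or disjoint from it. Fix a $1$-arm of $e$ ending outside $\beta(e)$. For $0\le m<k$ choose an $m$-arm of $f$ avoiding it, inside $F_f$ if $f\in F^*$. If all these arms end in the cluster $\beta(e)$, they give a run with start at most $|R|+1+2i$. Otherwise take the least $m$ whose arm ends outside $\beta(e)$; note that $m=0$ if $f\in F^*$. Combine this arm with arms of $e$ inside $F_e$ of lengths $0,\dots,k-1$. This gives a run with start at most $|R|+m+2i$.

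\emph{Case (II).} Let $a=a(e)$, let $o$ be its origin, and let $z$ be the common vertex of the origins in the component of $f$. We use the $0$-arm of $e$. For $1\le m\le k$, an $m$-arm of $f$ can be made to end outside any two given classes.

If $z\in o$, let the arms end outside the class of $a$. Their ends then all have the same distance from $a$, and we get a run with start at most $|R|+1+2i$.

Suppose that $z\notin o$. At most one origin containing $z$ meets $o$, and we let all arms end outside its class. If $z$ is the parent of the origins containing it, the ends again have the same distance from $a$, and we finish as before.

Finally, suppose that $z$ is their marked vertex. Take a $1$-arm with end $v^*$, let $o^*$ be the origin of $v^*$, and put $D=\dist(a,v^*)$. This arm gives a cycle of length $|R|+1+D$. For $1\le m<k$, take an $m$-arm that avoids $v^*$ and ends at a leaf $v$ outside the class of $v^*$ as well. Follow $P_{av^*}$ from $a$ up to and including $o^*$, pass through $z$ to the origin of $v$, and follow $P_v$ to $v$. The origin of $v$ misses $o$ and meets $o^*$ only in $z$, so by (S1) and (S2) this is a path of length $D+1$. Its vertices are $a$, $v$, possibly $v^*$, and trunk vertices. It therefore closes a cycle of length $|R|+m+D+1$. These cycles complete a run with start $|R|+1+D$.
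\end{proof}

\subsection{Growing a marked system}

Put $c_0=10^6r^5$. We measure a vertex set $S$ by its weight $w(S)=\sum_{v\in S}d_G(v)$, which allows us to handle vertices of very large degree.

\begin{lemma}\label{lem:grow}
Let $G$ have $n$ vertices, maximum degree $\Delta$ and minimum degree at least $\delta$, where $s:=\delta/(c_0k)\ge8r^2$. Suppose that $G$ has no run with start at most $2H+1$. Then for each $1\le i\le H$ there is a marked $i$-system with a family $\cE_i$ of at least $s^i\Delta/(16r^2)$ outgoing edges. Moreover, $|\cE_i|<30000r^2kn$ if $i<H$.
\end{lemma}
\begin{proof}
Let $x$ have degree $\Delta$, and put $L_0=V_0=\{x\}$. We construct marked $i$-systems $\cT_i$ with leaf sets $L_i$, and sets $V_i$ containing all vertices of the level-$i$ edges of $\cT_i$ other than their parents, such that
\begin{equation}\label{eq:inv}
w(L_i)\ge s\,w(L_{i-1}),\qquad w(V_i)\le r\,w(L_i).
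\end{equation}
In every new edge, the child will be a vertex of largest degree among those eligible. For $\cT_1$, take all edges at $x$, let $V_1$ consist of their other vertices, and mark any third vertex of each edge. Every later crossed level will be a family $F^*$ from Lemma~\ref{lem:structure}, and the corresponding set $Y$ will be included in that level's $V_i$. Suppose that $\cT_i$ has been built, and let $j$ be its last crossed level.

\medskip\noindent\emph{Step 1: choosing $\cE_i$.}
There are $w(L_i)$ pairs $(v,g)$ with $v\in L_i$ and $v\in g\in E(G)$. Discard those for which $g$ meets $V_0\cup\dots\cup V_{i-1}$. By \eqref{eq:inv}, there are at most $2r^2w(L_i)/s\le w(L_i)/4$ of them. If level $j$ came from case (I), also discard those for which $g$ meets $Z(e_j(v))$. This rule was applied at every step since level $j$ was built, so $v\notin Z(e_j(v))$. Hence it costs at most $3rK|L_i|\le w(L_i)/4$ pairs.

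Select each leaf and each marked vertex of level $i$ independently with probability $1/(2r)$. Keep a leaf $v$ if both $v$ and the marked vertex of $e_i(v)$ are selected. Keep a remaining pair $(v,g)$ if $v$ is kept and $g\setminus\{v\}$ misses the last edges of all kept leaves. Given that $v$ is kept, each vertex of $g\setminus\{v\}$ violates this with probability at most $1/(2r)$. So the pair is kept with probability at least $1/(8r^2)$. We obtain a subsystem $\cT_i'$ and a family $\cE_i$ of its outgoing edges with
\[|\cE_i|\ge w(L_i)/(16r^2)\ge s^i\Delta/(16r^2).\]
If $i=H$ we stop. Assume from now on that $i<H$.

\medskip\noindent\emph{Step 2: $\cE_i$ is coherent.}
Suppose that two edges of $\cE_i$ intersect, while their leaves have disjoint origins $e$ and $f$. Then $j\ge2$; let $F,F^*$ be the families used to extend $\cT'_{j-1}$. Tracing the two edges back to their origins gives paths
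\[e=g_j,g_{j+1},\dots,g_{i+1}\qquad\text{and}\qquad f=g'_j,g'_{j+1},\dots,g'_{i+1}.\]
Since levels $j+1,\dots,i$ are plain, together they form a bridge $R$ for $\cT'_{j-1}$, of length $2(i-j+2)$. If $R$ is tame, Lemma~\ref{lem:bridge} gives a run with start at most $|R|+2(j-1)+1=2i+3\le2H+1$, a contradiction.

To prove tameness, let $W$ be the union of the edges $g_p,g'_p$ with $p\le j+1$ or $p>H-k$. Then $|W|\le r(2k+4)$. Edges with $p\ge j+2$ miss $V_{j-1}\cup V_j$. In case (II) this set contains every vertex of $F$, so $R$ is tame.

In case (I), we claim that no $g_p$ with $j+2\le p\le H-k$ meets an edge $f'\in F$ that is disjoint from $g_j\cup g_{j+1}$. Otherwise take such a pair with $p$ least. Since $a(f'),y(f')\in V_{j-1}\cup V_j$, the path $g_j,\dots,g_p,f'$ is a bridge. It is tame, with the set $g_j\cup g_{j+1}\cup g_p\cup f'$ in the role of $W$. Indeed, the edges reserved for $e$ are covered by the rule for $Z(e)$, and the other edges in the definition are covered by the minimality of $p$. Lemma~\ref{lem:bridge} now gives a run with start at most $(p-j+2)+2(j-1)+k\le2H$. This proves the claim, and the same holds for the edges $g'_p$.

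Thus an edge of $F$ that misses $W$ misses $R$. An edge reserved for $e$ that has only one vertex in $W$ misses the rest of the first path by the rule for $Z(e)$. It misses the rest of the second path by the claim. The same applies to $f$, so $R$ is tame.

\medskip\noindent\emph{Step 3: extending the system.}
Whenever Lemma~\ref{lem:structure} applies to $\cT'_i$ and $\cE_i$, two edges of $F^*$ can meet only in a leaf or in $Y$. Otherwise they would form a tame bridge of length two, giving a run with start at most $2i+3$. So each edge of $F^*$ has $r-2\ge1$ vertices lying in no other edge of $F^*$, and $|F^*|\le n$. Taking $Y_0$ to be the set of all non-leaves shows that $|\cE_i|<30000r^2kn$.

Now take a maximal subfamily of $\cE_i$ whose edges are pairwise disjoint outside the leaves. Let $Y_0$ be the set of its non-leaf vertices, which meets every edge of $\cE_i$. If $w(Y_0)\ge rs\,w(L_i)$, use this subfamily as a plain level, with arbitrary marks, and put $V_{i+1}=Y_0$. Then \eqref{eq:inv} holds.

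Otherwise,
\[|L_i|+|Y_0|\le\frac{2rs\,w(L_i)}{\delta}\le\frac{32r^3|\cE_i|}{c_0k}\le\frac{|\cE_i|}{3000rK},\]
so Lemma~\ref{lem:structure} applies. Use $F^*$ as a crossed level. Mark $y(e)$ in each $e\in F^*$, and choose the child among the $r-2$ vertices other than $a(e)$ and $y(e)$. Let $V_{i+1}$ consist of $Y$ and all these vertices. Then
\[w(L_{i+1})\ge\delta|F^*|\ge\frac{\delta\,w(L_i)}{2400r^3}\ge rs\,w(L_i)>w(Y),\]
and \eqref{eq:inv} holds again.
\end{proof}

\begin{proposition}\label{prop:degree}
Let $h\ge2$, and let $G,n,\Delta,\delta,s$ be as in the first sentence of Lemma~\ref{lem:grow}. If $G$ has no run with start at most $2h$, then
\[\Delta s^{h-1}\le c_0k(32r)^{2h}n.\]
\end{proposition}
\begin{proof}
If $G$ also has no run with start $2h+1$, Lemma~\ref{lem:grow} with $H=h$ gives $|\cE_{h-1}|<30000r^2kn$. If it does have such a run, then it has no $C^r_{2h}$. In that case apply Lemma~\ref{lem:grow} with $H=h-1$. Lemma~\ref{lem:crude} with $q=1$, $\sigma=3$ and $\ell=2h$ gives $|\cE_{h-1}|<(32r)^{2h}n$, since an outgoing edge is a tail of each of its non-leaf vertices. In both cases we finish using $\Delta s^{h-1}\le16r^2|\cE_{h-1}|$.
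\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h=\lceil\log n/\log(d/(c_1k))\rceil$. Since $d<n$, we have $h\ge2$. Pass to a subgraph of minimum degree at least $\delta=d/r$, so that $s=d/(rc_0k)\ge8r^2$. If there is no run with start at most $2h$, Proposition~\ref{prop:degree} and $\Delta\ge\delta$ give
\[n\ge\left(\frac{s}{2^{10}r^2}\right)^h>\left(\frac d{c_1k}\right)^h\ge n,\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:turan}]
Let $h=\lfloor\ell/2\rfloor$. With $c_1\ell n^{1+1/h}$ edges, the average degree is at least $2c_1\ell n^{1/h}$. Theorem~\ref{thm:main} with $k=\ell$ gives a run with start at most $2h$, and every such run includes the length $\ell$.
\end{proof}

\section{Sharper results for cycles of a fixed length}\label{sec:const}

Fix $\ell\ge10$ and put $t=25r$. In the lemmas about $G$ below, $G$ is $r$-partite with maximum degree $O(\delta)$, and $\delta$ is sufficiently large. Implied constants may depend on $r$, $\ell$ and the parameters $\eta,\epsilon$. For a part $X$, let $e^X$ be the vertex of the edge $e$ in $X$.

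Let $X,Y$ be distinct parts. An \emph{$(X,Y)$-fan} of size $m$ consists of a \emph{centre} in $X$, a set of $t$ further vertices called \emph{mates}, and a \emph{base} of $m$ vertices in $Y$. Each base vertex is joined to the centre and the mates by $t+1$ distinct edges. The edges through the centre are \emph{principal}, and the centre and mates are the \emph{poles}. Each base vertex gives a path of length two between any two poles. All but boundedly many of these paths avoid any given bounded set of other vertices.

\subsection{Growth in the absence of fans}

We need a simple version of F\"uredi's intersection semilattice lemma \cite{F}, and we include a proof.

\begin{lemma}\label{lem:hom}
For all $N,M\ge1$ there is $\gamma>0$ such that every nonempty finite family $\cS$ of sequences of length $N$ has subfamilies $\emptyset\ne\cS_1\subseteq\cS_0$, with $|\cS_0|\ge\gamma|\cS|$, that satisfy the following. Say that position $p$ \emph{determines} position $p'$ if members of $\cS_0$ that agree at $p$ also agree at $p'$. For all $S\in\cS_1$, all $p$ and all sets $W$ with $|W|\le M$, some $S'\in\cS_1$ agrees with $S$ at $p$ and has entries outside $W$ at all positions not determined by $p$.
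\end{lemma}
\begin{proof}
Start with $\cS_1=\cS_0=\cS$. While some $S,p,W$ violate the conclusion, delete from $\cS_1$ all sequences that agree with $S$ at $p$. At least a $1/(NM)$ fraction of them agree at some position $p'$ not determined by $p$; give these the label $(p,p')$. If the process stops with $\cS_1\ne\emptyset$, we are done.

Otherwise at least $|\cS_0|/(N^3M)$ sequences have the same label $(p,p')$. Each value at position $p$ was treated at most once, so $p$ determines $p'$ among these sequences. Restart with them as $\cS_0$. Determination passes to subfamilies, so there are at most $N^2$ restarts.
\end{proof}

\begin{lemma}\label{lem:free}
For each $\eta>0$ there is $\epsilon=\epsilon(r,\ell,\eta)>0$ with the following property. Consider an $i$-system with leaf set $L\subseteq X$ and a family $\cE$ of at least $\eta\delta|L|$ outgoing edges. Suppose that $\cE$ contains no $(X,Y)$-fan of size $\lceil\epsilon\delta\rceil$, and put $Y'=\{e^Y:e\in\cE\}$. Suppose that each $y\in Y'$ has a tail of length $q$, where $q\le6$, $\ell-q$ is odd and $\ell\ge2i+q+3$. If $|\cE|\ge200r|Y'|$, then $G$ contains $C^r_\ell$.
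\end{lemma}
\begin{proof}
Fix a tail for each $y\in Y'$, and discard the at most $6r$ edges at $y$ that meet it outside $y$. Group the other edges at $y$ into \emph{stars} $(f_1,\dots,f_{2t})$ of $2t$ edges each. This gives at least $|\cE|/(4t)$ edge-disjoint stars. Let $u_p$ be the leaf of $f_p$. Encode a star by listing the vertices of $f_1,\dots,f_{2t}$ and of all edges of $P_{u_1},\dots,P_{u_{2t}}$, each edge in the order of the parts. Apply Lemma~\ref{lem:hom} with $M=3r\ell$, taking $\gamma$ valid for every $i\le\ell$. Put $\epsilon=\gamma\eta/(4t)$, so that $|\cS_0|\ge\epsilon\delta|L|$.

The position $u_p$ determines no other position of $f_p$. Otherwise it would determine the whole star, by linearity and edge-disjointness, and we would have $|\cS_0|\le|L|$. For $p'\ne p$, write $p\to p'$ if $u_p$ determines some position of $f_{p'}$. Suppose that $p\to p'$ for $t$ values of $p'$. Some leaf occurs as $u_p$ in at least $\epsilon\delta$ members of $\cS_0$. These stars have distinct vertices $y$, and they give a forbidden fan whose mates are the $t$ determined vertices.

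So there are at most $2t(t-1)<\binom{2t}2$ arrows, and we may assume that there is none between $1$ and $2$. Thus neither $u_1$ nor $u_2$ determines any position of $f_1\cup f_2$ other than itself.

Fix $S\in\cS_1$, with common vertex $y$, and let $u$ be the leaf at the end of the tail of $y$. Let $b\ge1$ with $q+1+2b\le\ell$. We build a path from $u$ as follows. Follow the tail to $y$, and then use the edge $f_2$ of $S$ if $b$ is odd, or $f_1$ if $b$ is even. Now make $b$ moves. When the path ends at the vertex $u_p$ of the current star, where $p\in\{1,2\}$, use Lemma~\ref{lem:hom} to pass to a star with the same $u_p$ whose undetermined entries avoid $P_u$ and the path so far. Append the edges $f_p$ and $f_{3-p}$ of the new star. We obtain a path of length $q+1+2b$ that misses the trunk. Its last move goes from position $u_2$ to a leaf $v$ in position $u_1$.

A position of $P_{u_1}$ that is determined by $u_2$ is also determined by $u_1$, so its entry never changes. Every other position of $P_{u_1}$ has an entry outside $P_u$ after the last move. Hence the intersections of $P_v$ with $P_u$ do not depend on $b$, and neither does $D=\dist(u,v)\le2i$. Taking $b=(\ell-q-1-D)/2$ gives $C^r_\ell$.
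\end{proof}

\subsection{Fans in three directions}

Fix three parts $A,B,C$ and let $m=\lceil\epsilon\delta\rceil$. Say that $(X,Y)$ is \emph{covered} in a subgraph $G'\subseteq G$ if there is a family of edge-disjoint $(X,Y)$-fans of size $m$ in $G$ such that each edge of $G'$ is principal in one of them. We fix one such family for each covered pair. Every vertex is the centre of $O(1)$ fans in the family.

\begin{lemma}\label{lem:ladder}
Let $G'\subseteq G$ have minimum degree $\Omega(\delta)$. If $(A,B)$, $(A,C)$ and $(B,C)$ are all covered in $G'$, then $G$ contains $C^r_\ell$.
\end{lemma}
\begin{proof}
To each $e\in E(G')$ associate an \emph{$A$-node}, the pair consisting of its $(A,B)$-fan and its $(A,C)$-fan, and a \emph{$B$-node}, its $(B,C)$-fan. Let $e$ join these two nodes. The resulting bipartite graph is simple, because the nodes determine $e^A$ and $e^B$. It has $O(|V(G')|)$ vertices, and hence a subgraph of minimum degree $\Omega(\delta)$.

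Let $S(e)$ be the union of $e$ and the $3t$ edges that join the base vertex of $e$ to the mates in each of its three fans. By edge-disjointness, each vertex of $G$ lies in $O(\delta)$ of the sets $S(e)$.

Let $1\le p\le\ell$, and take a random walk $e_1,\dots,e_p$ in the subgraph, starting at a $B$-node. Two consecutive edges coincide with probability $O(1/\delta)$. Given $e_1,\dots,e_{j-2}$, the edge $e_j$ takes any particular value with probability $O(1/\delta^2)$. So we can fix a walk in which consecutive edges are distinct and $S(e_j)\cap S(e_{j'})=\emptyset$ whenever $|j-j'|\ge2$.

At each $B$-node of the walk we choose a mate $v$. At each $A$-node we choose a mate $w$ in the $(A,B)$-fan, and then a mate $w'$ in the $(A,C)$-fan. For each $e_j$, the choices at its two nodes give three fan edges, joining
\[e_j^B\text{ to }w,\qquad e_j^C\text{ to }v,\qquad e_j^C\text{ to }w'.\]
Call $e_j^B$ or $e_j^C$ the \emph{pivot} of the edge. Each choice gives at most two edges, and by linearity their pivots differ. Make the choices one at a time. Require a new edge for $e_j$ to meet $e_{j-1}\cup e_j\cup e_{j+1}$, and the edges previously chosen for these three, only in its pivot. Each new edge rules out at most $12r$ mates, so this is possible because $t>24r$.

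The edges with pivots in $B$ now form a path of length $p$. Those with pivots in $C$ form a disjoint path of length $2p$. The two paths begin at two poles of the first $B$-node. Join these poles by a path of length $2$, $4$ or $6$ in its fan, passing through zero, one or two unused mates. If $p$ is even, the other ends are poles of a $B$-node, and we join them by a path of length $2$. If $p$ is odd, they are the mates $w,w'$ of an $A$-node, and we join them by a path of length $4$ through its centre, which is unused. All these connections can avoid the boundedly many vertices already used.

We obtain cycles of lengths $3p+4,3p+6,3p+8$ for even $p$, and $3p+6,3p+8,3p+10$ for odd $p$. These include every length $\ell\ge10$ for a suitable $p$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:const}}

For $\ell<10$ the theorem follows from Corollary~\ref{cor:turan}, so let $\ell\ge10$ and $h=\lfloor\ell/2\rfloor$. Take a $C^r_\ell$-free linear $r$-graph with $n$ vertices and $e_0$ edges. It has an $r$-partite subgraph with at least $(r!/r^r)e_0$ edges \cite{EK}. That subgraph in turn has a subgraph $G$ of minimum degree at least $\delta=(r!/r^r)e_0/n$. We must show that $\delta\le c\,n^{1/h}$ for some $c=c(r)$, so we may assume $\delta\ge n^{1/h}$. Proposition~\ref{prop:degree} with $k=\ell$ shows that $G$ has maximum degree $O(\delta)$.

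Put $\eta=r^{-1}(t+2)^{-6}$ and $\eta'=2^{-8r-1}\eta$; these depend only on $r$. Take $\epsilon$ from Lemma~\ref{lem:free} for the parameter $\eta'/2$, and let $m=\lceil\epsilon\delta\rceil$.

\medskip\noindent\emph{Choosing directions.}
Treat the six ordered pairs $(X,Y)$ of distinct parts among $A,B,C$ in turn. Take a maximal family of edge-disjoint $(X,Y)$-fans of size $m$ in the current subgraph. Pass either to their principal edges or to the edges outside all of them, retaining at least a $1/(t+2)$ fraction of the edges. Finally pass to a subgraph $G'$ of minimum degree at least $\eta\delta$. Each pair $(X,Y)$ is now covered in $G'$ or is \emph{free}, meaning that $G'$ contains no $(X,Y)$-fan of size $m$. By Lemma~\ref{lem:ladder}, after renaming the parts, one of the following holds.
\begin{itemize}
\item[(a)] For each $X\in\{A,B,C\}$, some pair $(X,Y)$ is free.
\item[(b)] $(A,B)$ and $(A,C)$ are covered, while $(B,C)$ and $(C,B)$ are free.
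\end{itemize}

We grow $i$-systems in $G'$ whose leaf sets $L_i$ each lie in one of $A,B,C$. Begin with a root in $B$ and its neighbours in $C$, so that $|L_0|=1$ and $|L_1|\ge\eta\delta$. For $1\le i<h$ we will ensure that
\begin{equation}\label{eq:growth}
|L_{i+1}|\ge\frac{\eta'\delta}{\lambda_i}|L_i|,\qquad\text{where }
\lambda_i=\begin{cases}400r&\text{if }i\le h-4,\\4(2^{r+2}r)^\ell&\text{if }i>h-4.\end{cases}
\end{equation}
Call step $i$ \emph{restricted} if (b) holds and $i\le h-4$. A restricted step will pass from $B$ to $C$ or from $C$ to $B$.

Suppose that the $i$-system has been built, with $L_i\subseteq X$. Let $O$ consist of the root and the vertices of the edges of level less than $i$. Then $|O|=O(|L_{i-1}|)=O(|L_i|/\delta)$. At least $\eta\delta|L_i|$ edges of $G'$ contain a leaf, and only $O(|L_i|)$ of them meet $O$. Discard the latter.

\medskip\noindent\emph{Paths of length six in a restricted step.}
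In a restricted step let $\{X,Y\}=\{B,C\}$. For each remaining edge $e$, with leaf $u$, we construct a path $Q_e$ of length six from $e^Y$ to $u$ that misses $e_i(u)\setminus\{u\}$. Choose an edge joining $e^Y$ to a mate $w$ in the $(A,Y)$-fan of $e$. Choose an edge joining $u$ to a mate $w'$ in its $(A,X)$-fan. Since $t>2r$, these edges can be taken disjoint from each other and from $e_i(u)\setminus\{u\}$. Neither contains the common centre $e^A$.

Now join $w$ to $e^A$, and $e^A$ to $w'$, by paths of length two in the two fans. Choose each base vertex uniformly among the at least $m/2$ that keep $Q_e$ a path missing $e_i(u)\setminus\{u\}$. By edge-disjointness of the fans, each edge of $G$ lies in $O(1)$ of the paths $Q_e$ in expectation. So for some choice, only $O(\delta|O|)=O(|L_i|)$ of these paths meet $O$. Discard the corresponding edges $e$.

\medskip\noindent\emph{Obtaining outgoing edges.}
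In any step, colour the vertices of $G$ red or blue at random. Keep a leaf $u$ if all vertices of $e_i(u)$ other than its parent and child are red. Keep a remaining edge $e$ if its leaf is kept and all vertices of $e$ are blue; in a restricted step, require the vertices of $Q_e$ to be blue too. This has probability at least $2^{-8r}$. We obtain a subsystem and a family $\cE$ of at least $\eta'\delta|L_i|$ outgoing edges. In a restricted step, $Q_e$ is a tail of $e^Y$ for each $e\in\cE$.

\medskip\noindent\emph{Extending the system.}
It suffices to find a part, which must be $Y$ in a restricted step, in which the edges of $\cE$ cover at least $|\cE|/\lambda_i$ vertices. Choosing one edge through each such vertex then extends the system and gives \eqref{eq:growth}.

In a restricted step, every vertex $e^Y$ has tails of lengths $1$ and $6$. The pair $(X,Y)$ is free, and $\ell\ge2i+q+3$ for the $q\in\{1,6\}$ with $\ell-q$ odd. So Lemma~\ref{lem:free} shows that $Y$ is as required.

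In any other step, let $\{X,Y,Z\}=\{A,B,C\}$, where $(X,Y)$ is free if $i\le h-4$. Suppose that $\cE$ covers fewer than $|\cE|/\lambda_i$ vertices in each of $Y$ and $Z$. Let $\cE'$ consist of the edges $e\in\cE$ for which $e^Z$ lies in a second edge $e'\in\cE$. Then $|\cE'|\ge|\cE|/2$. For $e\in\cE'$, the vertex $e^Y$ has the tails $(e)$ and $(e,e')$, of lengths $1$ and $2$. If $i\le h-4$, apply Lemma~\ref{lem:free} to $\cE'$. If $h-4<i<h$, apply Lemma~\ref{lem:crude} to $\cE'$ with $\sigma=r$. Either way $G$ contains $C^r_\ell$, a contradiction. This proves \eqref{eq:growth}.

\medskip
Only three steps use the larger value of $\lambda_i$, so
\[n\ge|L_h|\ge\left(\frac{\eta'\delta}{400r}\right)^h\cdot\frac1{64\,(2^{r+2}r)^{3\ell}}.\]
Since $\ell\le3h$, it follows that $\delta\le c\,n^{1/h}$ with $c$ depending only on $r$. \qed

\section{Concluding remarks}\label{sec:end}

Applying Theorem~\ref{thm:main} with $2k$ in place of $k$ gives $k$ consecutive odd lengths when $d\ge4c_1k$. The shortest is at most $2\lceil\log n/\log(d/(2c_1k))\rceil+1$. This is the bound sought in \cite[Question 5.2]{JMY}, apart from the term $+1$, and that term is necessary. Without it, average degree $n^{1-o(1)}$ would force $C^3_3$, contrary to the construction of Ruzsa and Szemer\'edi \cite{RS}.

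Our results leave the following question open.

\begin{question}
For each $r\ge3$, is there a constant $c=c(r)$ such that
\[\ex_L(n,C^r_\ell)\le c\,\big(n^{1+1/\lfloor\ell/2\rfloor}+\ell n\big)\]
for all $\ell\ge4$ and all $n$?
\end{question}

Corollary~\ref{cor:turan} gives this bound when $n\le2^\ell$, and Theorem~\ref{thm:const} gives it when $n\ge n_0(r,\ell)$. We have not proved it in the range between. Our argument loses a factor at least exponential in $\ell$ in Lemma~\ref{lem:hom}, and again in the bound on the maximum degree, and it needs the minimum degree to absorb both losses.

\end{document}
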